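\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\title{Asymptotic enumeration of multi-orientable tensor graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fusy and Tanasa found the asymptotic number of rooted multi-orientable tensor graphs with $2n$ vertices and fixed degree $\delta$. The degree can be as large as $3n$. We give an estimate with relative error $o(1)$, uniformly for $\delta/n$ in any compact subset of $(0,3)$. It contains stretched exponential factors at the scales $n^{2/3}$ and $n^{1/3}$. We also extend the fixed-degree estimate to $\delta=o(n^{3/4})$, and show that planarity is lost when $\delta$ is of order $\sqrt n$.
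\end{abstract}

\maketitle

{\small\noindent\textbf{Keywords.} Tensor graphs, 4-regular maps, large degree, characters of the symmetric group}

\section{Introduction and motivation}

Random tensor models generate stranded graphs, which are weighted according to their \emph{degree}, an analogue of the genus of a map. Gur\u{a}u and Schaeffer \cite{GS} counted the colored graphs of any fixed degree by reducing them to finitely many schemes.

The multi-orientable (MO) model \cite{mo,DRT} has a larger family of graphs. Let $a_n^{(\delta)}$ be the number of rooted MO-graphs with $2n$ vertices and degree $\delta$. It vanishes unless $\delta\le 3n$ and $n-\delta\in\mathbb Z$, which we always assume. Fusy and Tanasa \cite[Prop.~7.1]{FT} proved an estimate for fixed $\delta>0$ that can be written as
\begin{equation}\label{eq:FT}
a_n^{(\delta)}\sim \mathsf A(n,\delta):=\sqrt{\frac{2}{27\pi}}\;n^{-3/2}\Big(\frac{256}{27}\Big)^{n}\frac{(2\sqrt3\,n)^{2\delta}}{(2\delta)!},
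\end{equation}
and showed that almost all of these graphs are planar. Later work resummed their dominant schemes \cite{GTY}, classified the graphs of small degree \cite{BNT}, and refined the degree by the genus \cite{BCTV}. In all of it the degree is fixed before the size tends to infinity. For related families of superexponential growth, estimates were obtained up to a factor $e^{O(n)}$ for colored $3$-manifolds \cite{CP}, and up to $e^{o(n)}$ for triangulations of high genus \cite{BL}.

Our main result, Proposition~\ref{prop:main}, is an asymptotic equivalent for degrees proportional to the size. For $\theta=\delta/n$ in any compact subset of $(0,3)$,
\[
a_n^{(\delta)}\sim n^{2\delta/3}\exp\big(nP_0+n^{2/3}P_1+n^{1/3}P_2+P_3\big),
\]
where $P_i$ is a polynomial in $\log n$ of degree at most $i$, with coefficients analytic in $\theta$. The function $P_0$ and the leading coefficient of $P_1$ are elementary. The remaining coefficients are determined by three convergent sums over diagrams. Proposition~\ref{prop:small} extends \eqref{eq:FT}, and its planar version, to $\delta=o(n^{3/4})$. The intermediate degrees and the case $\delta/n\to3$ are left open.

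Most of the work consists in counting melon-free graphs by vertices and faces. Section~\ref{sec:many} shows that those with many faces are negligible. Section~\ref{sec:char} counts the others with characters, which Gamburd \cite{Ga} used for random surfaces. The outcome is an expansion of which a growing number of terms is needed. Section~\ref{sec:diag} sums it by comparison with a tensor integral near the tensors of rank one.

\section{Preliminaries}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Graphs, jackets and chains}
A \emph{T-graph} is a $4$-regular graph in which, at each vertex, the three ways of splitting the half-edges into two pairs are colored left, right and straight. These are the graphs of the tetrahedral $O(N)^3$ model \cite{CT}. The pairs are called \emph{corners}, and following the corners of one color traces the \emph{faces} of that color. An \emph{MO-graph} is an oriented T-graph in which the ingoing half-edges at each vertex form a straight corner. It is \emph{rooted} if it is connected and has a distinguished edge.

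Gluing discs on the faces of two colors gives a surface, called a \emph{jacket}. On it, the faces of the third color go straight through the vertices. The degree of a connected T-graph with $V$ vertices and $F$ faces is given by
\[
2\delta=6+3V-2F,
\]
and $2\delta$ is the sum of the Euler genera of the three jackets.

A \emph{dipole} is a face of length two on two distinct vertices. A \emph{melon} is a triple edge any two edges of which form a dipole. The graphs of degree $0$ arise from the vertex-free cycle-graph by inserting melons \cite{DRT,CT}. Except for the cycle-graph and the quadruple edge, they all have two disjoint melons.

The four outer half-edges of a dipole form two \emph{sides}, each with one half-edge at either vertex. The strands having the color of the dipole cross from one side to the other, and the other strands \emph{turn back}. A \emph{chain} is a sequence of disjoint dipoles joined side to side. It is \emph{broken} if it uses several colors. Any chain can be replaced by one of at most three dipoles without changing the outer strand connections or the degree.

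To \emph{remove} a chain, delete it, join the two loose half-edges on each side, and leave a \emph{mark} at each junction. A count of faces, as in \cite[Lemma~4.4]{FT}, gives the effect on the degree. If the graph splits, the degree is shared between the two parts. Otherwise it drops by at least $1$, and by exactly $3$ for a broken chain. After several removals, the \emph{gluing graph} has a node for each component and an edge for each removed chain.

A \emph{piece} $\Delta$ is a connected T-graph with $2p>0$ unpaired half-edges, called \emph{legs}. If it has $V$ vertices, $E$ edges and $F$ closed faces, Euler's formula gives
\begin{equation}\label{eq:h0}
h_0(\Delta):=3(E-V+1)-2F=\sum_{J}(\gamma_J+b_J-1).
\end{equation}
Here $\gamma_J$ is the Euler genus of the jacket $J$, and $b_J\in[1,p]$ counts its boundary components that carry legs. The \emph{double} of $\Delta$ is obtained by joining each leg to the same leg of a second copy. It has degree $h_0(\Delta)$. We call $\Delta$ \emph{twisted} if some $\gamma_J$ is positive. A face of odd length is a one-sided curve in the jacket of the other two colors, since these alternate along each of its sides.

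\subsection{Three structural lemmas}

\begin{lem}\label{lem:maps}
There are at most $C^VV^{\gamma}$ rooted maps with $V$ vertices, valences at most $4$ and Euler genus $\gamma$. At most $C_L^VV^{\gamma-s}$ of them have $s$ disjoint cycles of length at most $L$ that are independent in homology mod $2$.

In particular, there are at most $C^VV^{2\delta/3}$ connected T-graphs, and at most $C^VV^{h_0/3}$ pieces, with given parameters.
\end{lem}
\begin{proof}
Take a spanning tree containing all but one edge of each of the $s$ cycles. By independence, the dual map has a spanning tree crossing neither this tree nor the cycles. There remain $\gamma$ edges.

The primal tree and the $s$ edges closing the cycles can be chosen in $C_L^V$ ways. The other $\gamma-s$ edges can be added in at most $(CV^2)^{\gamma-s}/(\gamma-s)!\le C^VV^{\gamma-s}$ ways. The edges of the dual tree correspond to non-crossing chords in the single face obtained, which gives $C^V$ choices. For the last assertion, use the jacket of least genus.
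\end{proof}

The next lemma is a linear form of the finiteness of schemes \cite{GS,FT}, and its proof follows the same plan.

\begin{lem}\label{lem:scheme}
In a connected T-graph of degree $\delta$ with $\mu$ melons, all but $O(\delta+\mu)$ vertices are covered by $O(\delta+\mu)$ disjoint chains.
\end{lem}
\begin{proof}
We first show that a connected T-graph with $d$ dipoles has $O(\delta+d+1)$ vertices. The Euler genus bounds the number of disjoint one-sided curves, so there are $O(\delta)$ faces of length $1$ or $3$. Since $\sum_\phi(|\phi|-4)=4\delta-12$, where $|\phi|$ is the length of the face $\phi$, only $O(\delta+d+1)$ vertices lie on faces of length other than $4$.

Suppose that some vertex is at distance more than $20$ from all of these. Near it, a jacket unfolds onto the square grid. The grid lines follow faces of the third color, so the unfolding has period $4$ in both directions. The graph is then covered by the $4\times4$ torus. This proves the first assertion.

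Now remove a maximal family of disjoint dipoles. Every dipole of a resulting component carries a mark. Hence a component of degree $0$ with at most two marks is a cycle-graph. With one mark it comes from a melon, and with two marks it links consecutive dipoles of a chain. The gluing graph therefore has at most $2\delta+O(\mu)$ leaves, at most $2\delta$ nodes of positive degree, and cycle rank at most $\delta$. So the nodes other than links have total valence $O(\delta+\mu)$. It remains to apply the first assertion to each of them.
\end{proof}

A connected graph is called \emph{reduced} if it has no melon and no chain of more than seven dipoles.

\begin{lem}\label{lem:cluster}
Every piece $\Delta$ that is a subgraph of a reduced graph satisfies $E-V+1\le Ch_0(\Delta)$, and hence $F\le Ch_0(\Delta)$.
\end{lem}
\begin{proof}
We may assume that $\Delta$ is not a tree and, after pruning, that no vertex has three legs. Its double then has no melon, so $h_0\ge1$. Apply Lemma~\ref{lem:scheme} to the double.

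A dipole of the double either lies in one copy, or joins a vertex with two legs to its image. Dipoles of these two kinds are never consecutive in a chain. Consider a maximal run of dipoles of a chain inside $\Delta$. Unless it is at an end of the chain, its four outer half-edges are legs and it is all of $\Delta$. Thus each chain has at most two such runs, of at most seven dipoles each. It follows that only $O(h_0)$ vertices of $\Delta$ have fewer than two legs, and their number is at least $E-V$.
\end{proof}

\subsection{Cores and permutations}
A \emph{core} is a rooted MO-graph of positive degree with no melon, even through the root. Let $H_{m,f}$ count the cores with $m$ vertices and $f$ faces. An unrooted graph of positive degree arises uniquely from a melon-free one by substituting rooted melonic graphs for its edges \cite[Section~5]{FT}. These are counted by $T=1+zT^4$, and $[z^j]T^{2m}=\frac{m}{m+2j}\binom{2m+4j}{j}$. After rooting we get
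\begin{equation}\label{eq:core}
a_n^{(\delta)}=\sum_{m\equiv 2n\ (2)}\binom{4n}{n-m/2}H_{m,f},\qquad f=\tfrac32m+3-\delta .
\end{equation}

Put $M=2m$ and $\Lambda_m=(2m-1)!!$, and fix a fixed-point-free involution $\alpha\in S_M$. Its pairs are the vertices. A permutation $\pi\in S_M$ defines a labelled MO-graph by joining the outgoing half-edge $i$ to the ingoing half-edge $\pi(i)$. The left and right faces are the cycles of $\pi$ and of $\alpha\pi$. The straight faces are the components of the union of the matchings $\alpha$ and $\pi\alpha\pi^{-1}$. We denote their numbers by $F_\ell,F_r,F_s$, and take $\pi$ uniform. A family of connected graphs of probability $P$ corresponds to $2m\Lambda_mP$ rooted graphs.

\section{Reduced graphs with many faces}\label{sec:many}

This section is devoted to the following bound.

\begin{prop}\label{prop:many}
Fix $K$. For large $m$ and all $f\ge m^{0.7}$, there are at most $\Lambda_m(Km^{2/3})^{-f}$ rooted reduced MO-graphs with $m$ vertices and $f$ faces.
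\end{prop}

\subsection{The case $f\ge\eps m$}
Fix $\eps>0$. By Lemma~\ref{lem:maps}, the next claim gives the stronger bound $C^mm^{m-2f/3-cm}$.

\begin{claim}
There are $L$ and $c>0$ such that every large reduced graph with $f\ge\eps m$ has, in some jacket, $cm$ disjoint independent cycles of length at most $L$.
\end{claim}
\begin{proof}
Otherwise there is a sequence of graphs in which, for every fixed $L$, such families have size $o(m)$. By the intersection form, disjoint pieces twisted in the same jacket provide independent cycles. So only $o(m)$ vertices lie in twisted pieces of any bounded size. In particular there are $o(m)$ faces of length $1$ or $3$.

After passing to a subsequence, we choose $cm$ disjoint cycles as follows.
\begin{enumerate}
\item If there are linearly many dipoles, take dipoles of one color.
\item If there are $o(m)$ dipoles, take faces of one color and of length at most $12/\eps$. From each, extract a simple cycle by stopping at the first repeated vertex.
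\end{enumerate}
In the jacket of the other two colors, each cycle turns at most once. Discard the $o(m)$ one-sided cycles and cut along the others. The adjacency graph of the regions has cycle rank $o(m)$, because the cycles outside a spanning tree of it are independent.

It also has $o(m)$ leaves. Indeed, $O(m/L)$ regions have size above $L$, and $o(m)$ of the others are twisted. An untwisted leaf is a disc. In case (1) it would be a piece with two legs, so $h_0=0$ by \eqref{eq:h0}, contradicting Lemma~\ref{lem:cluster}. In case (2), Euler's formula gives $\sum(4-|\phi|)\ge3$ over its faces, so it contains one of the $o(m)$ faces of length at most $3$.

Thus all but $o(m)$ regions have valence two. For every fixed $R$ we can therefore find $R$ consecutive such regions whose union is untwisted. This piece has $O(1/\eps)$ legs, so $h_0=O(1/\eps)$, while $E-V+1\ge R$. For large $R$ this contradicts Lemma~\ref{lem:cluster}.
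\end{proof}

\subsection{The case $m^{0.7}\le f\le\eps m$}
We use the random labelled graph $G$. The constants below do not depend on $\eps$, which is chosen last. Only $6m^{0.69}$ faces can be longer than $m^{0.31}$. The others are called \emph{short}. A short face $\phi$ is \emph{heavy} if it shares at least $\eta|\phi|$ edges with one other short face, where $\eta$ is a small absolute constant.

\begin{claim}\label{cl:heavy}
For a suitable constant $C_0$, the probability that $G$ has $f$ faces and that its heavy faces have total length above $C_0f$ is at most $m^{-f}$.
\end{claim}
\begin{proof}
A \emph{return} is a walk of at most $2/\eta$ steps along a face, from an edge of a short face $\psi$ of another color to an edge of $\psi$. A heavy face $\phi$ contains at least $\eta|\phi|/2$ returns, and each return meets boundedly many others. For large $C_0$ we thus get $4f$ disjoint returns whose faces $\psi$ have the same color. At least $3f$ of them contain no face of length one.

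Condition on the faces of that color, viewed as cycles of corners. The vertices form a uniform pairing of these corners (of ingoing with outgoing ones, for the straight color). Choose $3f$ starting points and reveal the pairing along the walks. This uses at most $m/2$ vertices if $\eps$ is small.

If a return repeats no vertex, its last revealed partner lies on $\psi$. If it does, the partner revealed just before the first repetition is next to a corner already visited. So each walk is a new disjoint return with conditional probability at most $Cm^{-0.69}$. Finally, $\binom{Cm}{3f}(Cm^{-0.69})^{3f}\le(Cm^{-0.39})^{3f}$.
\end{proof}

Outside this event we define the \emph{kernel} $\Delta$ of $G$. Start from the union of the heavy faces. Then repeatedly add a short face having less than one sixth of its edges outside the current subgraph. If the faces used have total length $l$, then $l/3\le E(\Delta)\le C_0f+l/6$, so $E(\Delta)\le2C_0f$.

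Let $f_0$ count the faces contained in $\Delta$, and $f_1$ the \emph{remaining} short faces. A remaining face $\phi$ has $l_\phi\ge|\phi|/6$ edges outside $\Delta$, and shares at most $6\eta l_\phi$ of them with any other remaining face.

\begin{claim}\label{cl:order}
Fix such a graph, and add its edges outside $\Delta$ in uniformly random order. With probability at least $C^{-f}$, at least $0.96f_1$ steps close a face.
\end{claim}
\begin{proof}
We consider only remaining faces and edges outside $\Delta$. Choose independent numbers $t_\phi$, each uniform among the $J=2000$ largest powers of $2$ below $1/l_\phi$. A face $\phi$ \emph{owns} one of its edges if $t_\phi>t_\psi$ for the other faces $\psi$ through that edge.

Sum over $\phi$ the proportion of its edges shared with a face $\psi$ such that $l_\psi<2^{-10}l_\phi$. Each $\psi$ contributes at most $2^{-9}$, so this proportion exceeds $1/2$ for at most $f_1/256$ faces. Let $\phi$ be any other face, and condition on a value of $t_\phi$ that is not among its $20$ smallest. Half of its edges are then owned with probability at least $J^{-2}$ each. By the Efron--Stein inequality, the owned proportion has variance at most $12\eta$. For small $\eta$ we can therefore fix the $t_\phi$ so that $0.96f_1$ faces own a proportion at least $J^{-2}/4$ of their edges. Call these faces good.

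Give the edges independent exponential clocks of mean $1$, and add them by decreasing clock. Require that:
\begin{itemize}
\item an edge owned by $\phi$ has clock at least $t_\phi$;
\item an edge with no owner has clock at least $2t_\phi$ for every $\phi$ through it;
\item each good $\phi$ owns an edge with clock below $2t_\phi$.
\end{itemize}
Since $2^{-J}\le t_\phi l_\phi\le1$, this has probability at least $C^{-f}$. On this event each good face owns its last edge, so these last edges are distinct.
\end{proof}

Conversely, fix a labelled subgraph $\Delta$ and an order of the free outgoing half-edges, and condition on $\Delta\subset G$. When $j$ half-edges are left, a step closes a face with probability at most $3/j$. So at least $s$ steps do so with probability at most $(C\log m)^s/s!$. Together with Claim~\ref{cl:order}, this bounds the probability of the graphs with given $\Delta$ and $f_1$ by
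\begin{equation}\label{eq:kernel}
C^f\,m^{-0.67f_1}\,\Pp(\Delta\subset G).
\end{equation}
For $f_1\ge m^{0.699}$ we used $0.96\cdot0.699>0.67$. For smaller $f_1$ the bound is trivial, as $m^{f_1}=e^{o(f)}$.

Suppose that $\Delta$ has $s$ components, and that their values of $h_0$ add up to $h$. By Lemma~\ref{lem:cluster}, each value is at least $1$, and $h\ge cf_0$. The expected number of copies of $\Delta$ in $G$ is at most
\[
C^fm^{V-E}/|\mathrm{Aut}\,\Delta|,\qquad V-E=s-h/3-2f_0/3 .
\]
Use Lemma~\ref{lem:maps} for each component, in the form $C^VV^{(h_0-1)/3}$. The sum of $1/|\mathrm{Aut}\,\Delta|$ over the possible kernels is then at most $C^f(\eps m)^{(h-s)/3}/s!$. Hence, for given $f_0$,
\[
\sum_\Delta\Pp(\Delta\subset G)\le C^f(\eps^{c}m^{-2/3})^{f_0}\sum_s\frac{(\eps^{-1/3}m^{2/3})^s}{s!}.
\]
The last sum is $e^{o(f)}$, and $f-f_0-f_1\le6m^{0.69}$. By \eqref{eq:kernel} and Claim~\ref{cl:heavy}, the total probability is at most $(C\eps^cm^{-2/3})^f$ for large $m$. Taking $\eps$ small completes the proof of Proposition~\ref{prop:many}.

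\section{A character expansion for cores}\label{sec:char}

Let $H_m(x,y)$ be the sum of $x^{F_\ell+F_r}y^{F_s}$ over the cores with $m$ vertices. Put
\[
L_m(x,y)=\binom{M+x-1}{M}^2\prod_{i=0}^{m-1}\frac{2i+y}{2i+1},\qquad q=\lceil m^{0.8}\rceil .
\]

\begin{prop}\label{prop:char}
There are polynomials $r_j(x,y)$, with $r_0=1$, such that uniformly for $|x|=|y|=1/2$ we have $|r_j|\le(Cj)^j$ and
\[
\frac{H_m(x,y)}{2m\Lambda_m}=\sum_\pm(\pm1)^mL_m(\pm x,y)\sum_{j<q}\frac{r_j(\pm x,y)}{m^{j}}+O\big(e^{-m^{0.72}}\big).
\]
For fixed positive integers $x,y$, the left side has the asymptotic expansion $L_m\sum_jr_jm^{-j}$.
\end{prop}

\subsection{Bounds on characters}
We refer to \cite{Mac} for the standard facts used here. For $\lambda\vdash M$, let $V_\lambda$ be the irreducible module, $\chi^\lambda$ its character, $d_\lambda$ its dimension, and $M-\lambda_1$ its \emph{level}. If $\lambda$ and its transpose both have level at least $t$, then filling the diagram one antidiagonal at a time gives
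\begin{equation}\label{eq:dim}
d_\lambda\ge2^{\min(t,M/2-1)}.
\end{equation}
Norms refer to the uniform measure on $S_M$. We have
\[
x^{F_\ell}=\sum_\lambda a_\lambda(x)\chi^\lambda(\pi),\qquad a_\lambda(x)=\frac{d_\lambda}{M!}\prod_{(i,j)\in\lambda}(x+j-i).
\]
The function $\varphi=y^{F_s}$ is bi-invariant under the centralizer of $\alpha$. Thus $\varphi=\sum_\kappa b_\kappa\omega_\kappa$, where $\kappa$ has even rows, $\omega_\kappa(\pi)=\langle\pi\xi,\xi\rangle$ for a unit vector $\xi\in V_\kappa$ fixed by the centralizer, and $|b_\kappa|\le\|\varphi\|_2\,d_\kappa^{1/2}$. Therefore
\begin{equation}\label{eq:triple}
Z_m:=\E\big[x^{F_\ell+F_r}\varphi\big]=\sum_{\lambda,\mu,\kappa}a_\lambda a_\mu b_\kappa\,\mathcal E_{\lambda\mu\kappa},\qquad
\mathcal E_{\lambda\mu\kappa}=\E\big[\chi^\lambda(\pi)\chi^\mu(\alpha\pi)\omega_\kappa(\pi)\big].
\end{equation}
Let $n_{\lambda\mu\kappa}=\E[\chi^\lambda\chi^\mu\chi^\kappa]$ be the Kronecker coefficient.

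\begin{lem}\label{lem:triple}
We have $|\mathcal E_{\lambda\mu\kappa}|\le n_{\lambda\mu\kappa}/d_\kappa$. If $\kappa$ has level $t\le M/8$, then also $|\mathcal E_{\lambda\mu\kappa}|\le M^{5t+1}\max(d_\lambda,d_\mu)^{-1/2}$.
\end{lem}
\begin{proof}
Let $\Pi$ project onto the invariants of $V_\lambda\otimes V_\mu\otimes V_\kappa$. Then $\mathcal E_{\lambda\mu\kappa}=\Tr[\Pi(1\otimes\alpha\otimes\xi\xi^*)]$. Since $-1\le\alpha\le1$, its modulus is at most $\Tr[\Pi(1\otimes1\otimes\xi\xi^*)]=n_{\lambda\mu\kappa}/d_\kappa$.

For the second bound, embed $V_\kappa$ in the permutation module on $t$-tuples. The corresponding projector $\Pi$ has rank at most $M^t$. Expand $\xi\xi^*$ into at most $M^{2t}$ matrix units, with coefficients of modulus at most $1$. By partial trace, each unit contributes $\Tr_{V_\mu}(\alpha R)$, where $R$ has trace norm at most $M^t$ and commutes with the permutations fixing the two tuples.

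Choose an $\alpha$-stable set of $4t$ points containing both tuples, and let $\alpha'\in S_{M-4t}$ be the part of $\alpha$ outside it. By Schur's lemma,
\[
|\Tr(\alpha R)|\le M^t\max_\rho|\chi^\rho(\alpha')|/d_\rho,
\]
where $\rho$ occurs in the restriction of $V_\mu$, so that $d_\rho\ge M^{-4t}d_\mu$. Fomin and Lulov \cite{FL} proved that $|\chi^\rho|\le 2^ss!\,(d_\rho/(2s)!)^{1/2}$ on fixed-point-free involutions of $S_{2s}$. This is at most $Md_\rho^{1/2}$, which gives the bound with $d_\mu$. The roles of $\lambda$ and $\mu$ are symmetric.
\end{proof}

\begin{lem}\label{lem:durfee}
If $\lambda$ has $r$ diagonal cells and $|x|\le1$, then
\[
|a_\lambda(x)|\le\exp(Cr\log M-cr^2/\log M),\qquad \|\chi^\lambda\|_{2.7}\le\exp(Cr^{2.7}\log M).
\]
\end{lem}
\begin{proof}
In Frobenius coordinates $(p_i\,|\,p_i')$ we have $d_\lambda/M!=\det[1/(p_i+p_j'+1)]/\prod p_i!\,p_i'!$. So $|a_\lambda|$ is at most $M^{2r}$ times this determinant, whose entries are scalar products of monomials in $L^2[0,1]$. The Cauchy--Schwarz inequality for Gram determinants and Cauchy's formula bound it by $\prod_{i<j}|p_i-p_j|/(p_i+p_j+1)$. For at least $cr^2/\log M-r$ pairs, $p_i$ and $p_j$ lie in the same dyadic interval, and the factor is then at most $1/3$.

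For the second bound, the Murnaghan--Nakayama rule gives $|\chi^\lambda(\pi)|\le(2r)^{F_\ell}$, since there are at most $2r$ rim hooks of each length. (This estimate is applied to Kronecker coefficients in \cite{Te}.) We conclude with $\E[z^{F_\ell}]=\binom{M+z-1}{M}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:char}}
Let $|x|=|y|=1/2$.

\emph{Truncation.} Take $D$ of order $M^{0.99}$. The sum \eqref{eq:triple} has $e^{O(\sqrt M)}$ terms. We have $|a_\lambda|\le1$, and the sum over $\kappa$ has modulus at most $1$ for each pair $(\lambda,\mu)$. By Lemma~\ref{lem:durfee}, any pairs in which $\lambda$ or $\mu$ has more than $M^{0.365}$ diagonal cells contribute $O(e^{-M^{0.725}})$.

For the other pairs, we use H\"older's inequality with exponents $2.7$, $2.7$, $27/7$, together with $\|\chi^\kappa\|_{27/7}\le d_\kappa^{13/27}$. The first bound of Lemma~\ref{lem:triple} gives
\[
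|b_\kappa\mathcal E_{\lambda\mu\kappa}|\le e^{M^{0.986}}d_\kappa^{-1/54}.
\]
By \eqref{eq:dim}, this is negligible if $\kappa$ has level above $M^{0.987}$. For the remaining $\kappa$, the second bound of Lemma~\ref{lem:triple} is negligible unless $\lambda$ and $\mu$, each up to transposition, have level at most $D$.

A character of level at most $D$ is a polynomial of weighted degree at most $D$ in the cycle counts, independent of $M\ge 2D$. So a product $\chi^\lambda(\pi)\chi^\mu(\alpha\pi)$ of two such characters is a fixed linear combination of counts of subgraphs with at most $2D$ edges.

Transposition multiplies a character by the sign, and changes $a_\lambda(x)$ into $a_\lambda(-x)$. If only one of the two partitions is transposed, the expectation against $\varphi$ vanishes. Indeed, swapping the outgoing edges at a vertex outside the subgraph changes the sign and preserves $\varphi$. If both are transposed, we gain the factor $\mathrm{sgn}(\alpha)=(-1)^m$. Let $Z^D_m$ be the part of \eqref{eq:triple} in which $\lambda,\mu$ have level at most $D$. We have shown that
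\begin{equation}\label{eq:trunc}
Z_m(x,y)=Z_m^D(x,y)+(-1)^mZ_m^D(-x,y)+O\big(e^{-M^{0.725}}\big).
\end{equation}

\emph{Rationality.} Now let $D$ be arbitrary and $m\ge CD$. A given subgraph with $V$ vertices and $E$ edges has an expected number of copies proportional to $(m)_V/(M)_E$, a ratio of falling factorials. Given a copy, let $s=m-O(D)$ count the open straight strands with two ingoing ends. Reveal first the strands with one end of each kind. This shows that the straight faces not yet closed contribute
\[
\prod_{j=2s+1}^{M-E}\frac{j-1+y}{j}\ \prod_{i=0}^{s-1}\frac{2i+y}{2i+1}.
\]
With the formula for $a_\lambda$, it follows that $Z^D_m/L_m$ is rational in $m,x,y$. It has a denominator made of $O(D)$ factors $M-j$, $M-j+x$ or $M-j+y$, with $j=O(D)$.

Fix the rows of $\lambda$ and $\mu$ below the first, with maximal level $d$, and let $m\to\infty$. Then $a_\lambda/a_{(M)}$ is bounded and $|\E\varphi|\ge cm^{-3/4}$. So the contribution of this pair to $Z_m^D/L_m$ is $O(m^{3/4})$, and being rational it is bounded. Moreover $n_{\lambda\mu\kappa}$ is bounded, and vanishes if $\kappa$ has level $t>2d$. Lemma~\ref{lem:triple} gives
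\[
|b_\kappa\mathcal E_{\lambda\mu\kappa}|=O\big(\min(m^{-t/2},m^{6t+1-d/2})\big),
\]
so the contribution is $O(m^{2-d/26})$. The coefficient of $m^{-j}$ in $Z_m^D/L_m$ is therefore independent of $D$ once $D\ge C(j+1)$.

\emph{Passing to cores.} Let $z_m=\Lambda_mZ_m$, $\cZ(g)=\sum z_mg^m$ and $1/\cZ=\sum\bar z_lg^l$. Inverting the melonic substitution gives
\begin{equation}\label{eq:log}
\frac{H_m}{2m}=[g^m]\log\cZ\Big(\frac{g}{(1+u)^2}\Big)+O(C^m),\qquad u=x^2yg^2,
\end{equation}
where the error comes from the graphs of degree $0$.

We now follow Bender \cite{Be}. We have $|z_l|\le\Lambda_l/8$ for $l\ge1$, and $\Lambda_i\Lambda_{l-i}\le\Lambda_l/\binom li$. By induction, the sum of $\prod|z_{l_i}|$ over the compositions of $l$ is at most $\Lambda_l$. Expand $[g^m]\log\cZ$ over compositions. Those with a part above $m/2$ give $\sum_{l<m/2}\bar z_lz_{m-l}$. The others can be cut in two between $m/4$ and $3m/4$, so they give $O(e^{-cm}\Lambda_m)$. For $D=\lceil M^{0.99}\rceil$ we obtain
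\[
\frac{H_m}{2m}=\sum_{i\le D/4}\ \sum_{l\le D/2}\binom{4i-2m}{i}(x^2y)^i\,\bar z_l\,z_{m-2i-l}+O(e^{-cD}\Lambda_m).
\]
The coefficients here, multiplied by $\Lambda_{m-2i-l}/\Lambda_m$, have bounded absolute sum. For fixed $i,l$ they are $O(m^{-i-l})$.

Insert \eqref{eq:trunc} and use $\bar z_l(-x,y)=(-1)^l\bar z_l(x,y)$. The double sum becomes $\Lambda_m\sum_\pm(\pm1)^mL_m(\pm x,y)R_D(m;\pm x,y)$, up to an admissible error. The function $R_D$ is rational, bounded at infinity, and has a denominator as above. Its coefficient of $m^{-j}$ is a polynomial $r_j(x,y)$ that is independent of $D\ge C(j+1)$.

\emph{Interpolation.} The last step is in the spirit of the polynomial method of \cite{CGTH}. By Parseval's identity and the Cauchy--Schwarz inequality, $|Z_m^D|\le1$. Hence $|R_D(m)|\le Cm^4$ at all integers $m\ge CD$. Lagrange interpolation of the numerator at $O(D)$ consecutive integers gives $|R_D|\le C^D$ on a circle $|m|=CD$ enclosing the poles. Cauchy's inequalities, with $D$ of order $j$, yield $|r_j|\le(Cj)^j$. With $D=\lceil M^{0.99}\rceil$, they bound the remainder at order $cD$ by $C^D(CD/m)^{cD}$. This remainder and the terms with $q\le j<cD$ are negligible.

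Finally, let $x,y$ be positive integers. Only partitions with boundedly many rows contribute to \eqref{eq:triple}. The quantities $a_\lambda$, $\|\varphi\|_2$ and $n_{\lambda\mu\kappa}$ are $O(m^C)$. By Lemma~\ref{lem:triple}, $Z_m-Z_m^D=O(m^{C-cD})$ for each fixed $D$, and the passage to cores at a fixed order is Bender's theorem \cite{Be}. So the same expansion holds, without the second term. Its constant term $r_0$ is the limit of $Z_m^D/L_m$. In this limit the weight $\varphi/\E\varphi$ does not affect the numbers of short left and right faces, by the product formula above. These numbers converge in moments to independent Poisson variables, so only the trivial characters contribute and $r_0=1$.

\section{From the expansion to diagrams}\label{sec:diag}

Put $\beta=2x-2+y/2$ and $\Omega=4^{x-1}/(\Gamma(x)^2\Gamma(y/2))$. By Stirling's series, there is a unique $S(g)=\sum s_jg^j$, with $s_0=1$ and $s_j$ polynomial in $x,y$, such that formally
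\begin{equation}\label{eq:S}
\Lambda_mL_m\sum_jr_jm^{-j}=\Omega\sum_js_j\,2^{m-j}\,\Gamma(m+\beta-j).
\end{equation}
A \emph{diagram} is a piece or a connected T-graph in which some closed faces are declared \emph{active}. If it has $i_1$ active left or right faces and $i_2$ active straight faces, its \emph{deficit} is $h=3(E-V+1)-2(i_1+i_2)$.

\begin{prop}\label{prop:diag}
There are real weights $\wt(\Delta)$, independent of $x,y$ and vanishing unless $h\ge1$, such that
\[
\log S(g)=\sum_\Delta\wt(\Delta)\,g^{E-V}(x-1)^{i_1}(y-1)^{i_2}.
\]
For each fixed $0<w<3^{-1/2}$, the diagrams of deficit $h$ satisfy
\begin{equation}\label{eq:diag}
\sum|\wt(\Delta)|\,w^{E-V}\le C^hh^{h/3}.
\end{equation}
\end{prop}

We write $\psi_h(w)=\sum\wt(\Delta)w^{E-V}$ for the sum over the diagrams of deficit $h$. It is analytic for $|w|<3^{-1/2}$.

\subsection{The weights}
By polynomiality it is enough to treat fixed integers $x,y\ge2$. Let $X=(X_{ajb})$ be a standard complex Gaussian tensor, viewed as $y$ matrices $X_j$ of size $x\times x$. Put $I(X)=\sum_{j,l}\Tr(X_jX_l^*X_jX_l^*)$. By Wick's formula, $z_m=\E[(I/2)^m]/m!$. So $\cZ$ is the normalized expansion at $X=0$ of the formal integral $\int e^{-\|X\|^2+gI/2}dX$.

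From $|\Tr(X_jX_l^*X_jX_l^*)|\le\|X_j\|^2\|X_l\|^2$ we get $|I|\le\|X\|^4$. Equality forces the $X_j$ to be real multiples of one matrix of rank one. On the unit sphere it therefore holds exactly on the orbit of the basis tensor $\mathbf e=\mathbf e_{111}$ under $U(x)\times O(y)\times U(x)$. This orbit has dimension $2\beta$.

Write $X=g^{-1/2}\mathbf e+Y$ with $Y$ normal to the orbit. This means that $Y_{111}$ is real and that, for $a,j,b>1$, $Y_{1j1}$ is imaginary and $Y_{a11}=Y_{11b}=0$. The quadratic part of the exponent is
\[
2Y_{111}^2-2\sum_{j>1}|Y_{1j1}|^2-{\sum}'|Y_{ajb}|^2,
\]
where $\sum'$ runs over the triples with at least two indices above $1$. It is nondegenerate. The formal saddle-point expansion along the orbit is thus proportional to a series $\cZ_1=g^{-\beta}e^{-1/(2g)}\sum c_jg^j$.

By the classical rule for large orders \cite{Li}, $z_m$ has an asymptotic expansion proportional to $\sum c_j2^{m-j}\Gamma(m+\beta-j)$. In our finite-dimensional setting the rule follows from polar coordinates. For the radial integral it holds because the expansions at the two saddles solve the same differential equation. For the angular integral, put $I=1/(1+s)$ near the orbit. Laplace's method reduces the rule, term by term, to $\Gamma(m+a)\int_0^\infty(1+s)^{-m-a}s^{b-1}ds=\Gamma(b)\Gamma(m+a-b)$.

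Borinsky's chain rules \cite{Bo} state that, under this correspondence, $\log\cZ$ is sent to $\cZ_1/\cZ$, and that the correspondence commutes with convergent substitutions $g\mapsto g+O(g^2)$. Apply them to \eqref{eq:log}, and rescale $X$ by $(1+u)^{1/2}$. We find that $g^{-\beta}e^{-1/(2g)}S(g)$ is proportional to the ratio of the formal expansions of
\[
\int\exp\big(-\|X\|^2+gI(X)/2-u\|X\|^2\big)\,dX
\]
along the orbit and at $0$, with $u\|X\|^2$ treated as a perturbation.

Hence $\log S$ is a difference of two sums over connected Feynman graphs. Split each index sum according to whether the index equals $1$, and call a face active if it does not. Call an edge \emph{special} if at most one of its three strands is active. The rules defining $\wt$ are as follows.
\begin{enumerate}
\item The term $gI/2$ gives vertices with no leg, of order $g$, and vertices with one leg, of order $g^{1/2}$. Open strands have index $1$.
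\item A non-special edge has the same covariance as at $X=0$. A special edge has the bounded, index-preserving covariance read from the quadratic form above.
\item Integration over the orbit gives the Jacobian $\det(1+g^{1/2}\mathcal L)$. Here $\mathcal L$ sends $\xi\mathbf e$ to the tangential part of $\xi Y$, where $\xi$ is the phase generator or an elementary generator mixing the index $1$ with another one. Tangent coordinates have at most one index above $1$. An entry of $\mathcal L$ either transmits that index and involves $Y_{111}$, or passes the indices of both tangent coordinates to $Y$. These are index patterns of a vertex with one leg. So $\log\det$ contributes cycles of special edges through such vertices.
\item The term $-u\|X\|^2$ is drawn as a melon with the covariances of $X=0$ and a minus sign.
\end{enumerate}
In this way each diagram has order $g^{E-V}$ and at most one leg per vertex. Orientations propagate along non-special edges. So $|\wt(\Delta)|\le C^{1+\sigma}$, where $\sigma$ counts the legs and special edges.

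There are two cancellations. First, diagrams with no leg and no special edge cancel between the two sums. Second, a melon with no special edge is cancelled by rule (4). Melons are disjoint, except in the quadruple edge. Apart from that graph, every melon of a surviving diagram thus has a special edge, and so one of its three faces is inactive.

\subsection{Proof of the bounds}
Let $\Delta$ be a surviving diagram with $i_0$ inactive closed faces. If it has no leg, then $i_0\ge2$ and $h=2\delta(\Delta)-3+2i_0\ge1$. If it has legs, then $h=h_0+2i_0$. In that case $h=0$ would make its double a melon-free graph of degree $0$, which is impossible.

In both cases $i_0$ and the number of melons are $O(h)$. Apply Lemma~\ref{lem:scheme} to $\Delta$, or to its double as in Lemma~\ref{lem:cluster}. All but $O(h)$ vertices of $\Delta$ lie in $O(h)$ chains of $\Delta$. In particular there are $O(h)$ legs.

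Each edge inside a chain carries two strands that turn back at a dipole containing it or next to it. If the edge is special, one of them is inactive. A closed face inside a chain turns back at most twice, and a strand entering the chain at most once. Hence $\sigma=O(h)$ and $|\wt(\Delta)|\le C^h$.

Shorten the chains. By Lemma~\ref{lem:maps}, there are at most $C^hh^{h/3}$ possible results, with the chains indicated. Fix $w<w_1<3^{-1/2}$ and give weight $w_1$ to each vertex. Restoring one chain costs at most $C\sum_j(3w_1^2)^j=O(1)$. The $O(h)$ inactive faces can be chosen among the $O(V)$ faces in at most $C^h(w_1/w)^V$ ways. Since $E-V=V-O(h)$, this proves \eqref{eq:diag}.

\section{Asymptotic enumeration}

\subsection{Degree proportional to the size}
For $\theta=\delta/n$, put
\[
\mu_0=\frac{2\theta}3,\qquad u_0=\frac{3-\theta}{9+\theta},\qquad \nu_0=(4\mu_0^2u_0)^{1/3},\qquad \ell=\log n .
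\]

\begin{prop}\label{prop:main}
Uniformly for $\theta$ in a compact subset of $(0,3)$, as $n\to\infty$,
\[
a_n^{(\delta)}\sim n^{2\delta/3}\exp\big(nP_0+n^{2/3}P_1+n^{1/3}P_2+P_3\big).
\]
Here $P_i$ is a polynomial in $\ell$ of degree at most $i$, with coefficients analytic in $\theta\in(0,3)$. We have
\begin{align*}
P_0&=\mu_0\log\frac{2\mu_0}{e}+4\log4-\Big(1-\frac\theta3\Big)\log\Big(1-\frac\theta3\Big)-\Big(3+\frac\theta3\Big)\log\Big(3+\frac\theta3\Big),\\
P_1&=\nu_0\Big(\frac56\,\ell+\frac52\log\frac{2e\mu_0}{\nu_0}+\psi_1(\sqrt{u_0})\Big),
\end{align*}
and $P_2,P_3$ are determined from $\psi_1,\psi_2,\psi_3$ by \eqref{eq:Phi} and \eqref{eq:saddle} below.
\end{prop}

\begin{proof}
Put $m_0=\mu_0n$, $N_0=\nu_0n^{2/3}$ and $\mathsf B=n^{2\delta/3}e^{nP_0}$. In \eqref{eq:core} we have $f=\frac32(m-m_0)+3$. Up to a power of $n$, $\mathsf B$ is the value of $\binom{4n}{n-m/2}\Lambda_m$ at $m=m_0$. Raising $m$ by $2$ multiplies the binomial coefficient by at most $u_0$. Fix $u_1\in(u_0,1/3)$.

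\emph{Terms with $f>n^{0.71}$.} The maximal chains of at least two dipoles that avoid the root are disjoint \cite[Claim~3.1]{FT}. Shortening them to at most three dipoles turns a core into a reduced graph of the same degree. If this graph has $f'$ faces and $j$ dipoles were lost, then $f=f'+3j$. There are at most $C^{f'}u_1^{-j}$ ways to restore the dipoles. By Proposition~\ref{prop:many} for large $f'$, and the trivial bound for small $f'$, these cores contribute at most
\[
\mathsf B\,e^{O(n^{0.7}\ell)}(C/K)^{f'}(u_0/u_1)^j .
\]
For large $K$, the sum over $f'+3j>n^{0.71}$ is $o(\mathsf B)$.

\emph{An integral for the other terms.} Let $A_m(x,y)$ be the right side of \eqref{eq:S}, restricted to $j<q$. Diagrams of order $g^j$ have $h\le3j+3$, so \eqref{eq:diag} gives $|s_j|\le(Cj)^j$ for $|x|=|y|=1/2$. Stirling's series has remainders of the same size. The two truncated sides of \eqref{eq:S} therefore differ by $O(\Lambda_m(Cq/m)^q)$. Proposition~\ref{prop:char} and Cauchy's formula yield
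\[
H_{m,f}=2m\,[N^f]\sum_\pm(\pm1)^mA_m(\pm N,N)+O\big(m2^f\Lambda_me^{-m^{0.72}}\big).
\]
For $f\le n^{0.71}$, these errors contribute $o(\mathsf B)$ to \eqref{eq:core}.

The functions $A_m(\pm N,N)$ are holomorphic for $|N|\le m^{0.9}$. We may thus extract the coefficient on any circle with $\big||N|/N_0-1\big|\le2\eta$, where $\eta$ is small and fixed. Let $W(g)$ be the part of $\log S$ of order below $q$. For $|g|\le(1+3\eta)/(2m)$ we have $|g|(|N|+1)^{3/2}\le\sqrt{u_1}$. By \eqref{eq:diag}, deficit $h$ contributes at most $|N|^{3/2}(Ch^{1/3}|N|^{-1/2})^h$ to $W$. Since $h\le3q=o(|N|^{3/2})$, we get $W=O(|N|)$ for both signs. For $x=y=N$ and $|\arg N|\le\eta$ we get, more precisely,
\begin{equation}\label{eq:W}
W(g)=W_3(g,N)+O(n^{-1/3}),\qquad W_3=\sum_{h=1}^3(N-1)^{\frac{3-h}2}\,\psi_h\big(g(N-1)^{3/2}\big).
\end{equation}

The series $S$ and $e^W$ agree below order $q$. Cauchy's inequalities for $e^W$ and Euler's integral for $\Gamma$ now give
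\[
A_m=\Omega\,2^m\int_{|\tau-m|\le\eta m}e^{-\tau}\tau^{m+\beta-1}e^{W(1/(2\tau))}\,d\tau+O(\Lambda_me^{-cq}).
\]
The error is again negligible. By Stirling's formula,
\[
\binom{4n}{n-m/2}\frac{|A_m(\pm N,N)|}{|N|^f}\le\mathsf B\Big(\frac{N_0}{|N|}\Big)^{f}\exp\big(c_\pm\ell\operatorname{Re}N+O(n^{2/3})\big),
\]
with $c_+=5/6$ and $c_-=-1/2$. Put $f_*=\frac56N_0\ell$. Choosing $|N|=(1\pm\eta)N_0$ shows that the terms with $|f/f_*-1|>\eta$ contribute at most $\mathsf Be^{(1-c)f_*}$. For the other terms we take $|N|\sim N_0f/f_*$. The same bound then holds for the minus sign, and for the arc $|\arg N|>\eta$. The main term found below is $\mathsf Be^{(1+o(1))f_*}$, so all of these can be dropped.

\emph{The saddle point.} We are left with a sum over $m$ of integrals in $\tau$ and $\log N$. By \eqref{eq:W}, the integrand is $2m\,e^{\Phi+o(1)}/(2\pi i)$, where
\begin{equation}\label{eq:Phi}
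\Phi(m,N,\tau)=\log\left[\binom{4n}{n-m/2}\frac{4^{N-1}\,2^m\,e^{-\tau}\,\tau^{m+5N/2-3}}{\Gamma(N)^2\,\Gamma(N/2)\,N^{3m/2+3-\delta}}\right]+W_3\Big(\frac1{2\tau},N\Big).
\end{equation}
The error is uniform for complex $\tau$ with $|\tau-m|\le\eta m$. We apply the saddle-point method \cite{FS} to the three variables in turn.
\begin{enumerate}
\item The saddle in $\tau$ is at $m+O(|N|)$, with second derivative $\sim-1/m$. It gives a factor $\sqrt{2\pi m_0}$.
\item After eliminating $\tau$, the second and third derivatives in $\log N$ are $\sim\frac56N\ell$. There is a real saddle at $N\sim N_0f/f_*$, and the real part of the exponent is strictly concave along the arc through it. This gives a factor $(2\pi f)^{-1/2}$.
\item The mixed derivative in $m$ and $\log N$ is $\sim-3/2$, and the second derivative in $m$ is $O(1/n)$. After eliminating $N$, the exponent is thus concave in $m$, with second derivative $\sim-9/(4f)$ and maximum at $f\sim f_*$. Summing in steps of $2$ gives a factor $\frac13\sqrt{2\pi f_*}$.
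\end{enumerate}
Let $\Phi^*$ be the value of $\Phi$ at this critical point. Then
\begin{equation}\label{eq:saddle}
a_n^{(\delta)}\sim\tfrac23\,m_0\sqrt{2\pi m_0}\;e^{\Phi^*}.
\end{equation}

To expand $\Phi^*$, set $m=\mu n$, $N=\nu n^{2/3}$, $\tau=\sigma n$ and $\eps=n^{-1/3}$. Stirling's formula gives
\[
\Phi=\big(m_0+\mathrm{const}\big)\ell+n\Big(\Phi_0+\eps\big(\tfrac56\nu\ell+\Phi_1\big)+\eps^2\Phi_2+\eps^3\Phi_3\Big)+o(1),
\]
with $\Phi_i$ analytic in $(\theta,\mu,\nu,\sigma)$, and
\begin{align*}
\Phi_0&=\mu\log(2\sigma)-\sigma-\tfrac32(\mu-\mu_0)\log\nu+4\log4\\
&\qquad-(1-\tfrac\mu2)\log(1-\tfrac\mu2)-(3+\tfrac\mu2)\log(3+\tfrac\mu2),\\
\Phi_1&=\tfrac52\nu\log(2e\sigma/\nu)+\nu\,\psi_1\big(\nu^{3/2}/(2\sigma)\big).
\end{align*}
The point $(\mu_0,\nu_0,\mu_0)$ is critical for $\Phi_0$, with Hessian determinant $9/(4\mu_0\nu_0^2)$. By the implicit function theorem, the critical value of the bracket is analytic in $(\theta,\eps,\eps\ell)$. Its Taylor expansion to order three leaves an error $O(n\eps^4\ell^4)=o(1)$, and gives the statement.
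\end{proof}

The Gaussian sum in step (3) also describes the random graph.

\begin{coro}
In the same range, the number of faces of the melon-free core of a uniform rooted MO-graph of size $2n$ and degree $\delta$ is asymptotically normal. Its centering and its variance parameter are both equivalent to $\frac56\nu_0n^{2/3}\log n$.
\end{coro}

\subsection{Degree $o(n^{3/4})$}
Let $p_n^{(\delta)}$ count the planar graphs among those counted by $a_n^{(\delta)}$. This is also the number of rooted $4$-regular planar maps with $2n$ vertices and $n+1-\delta$ link components \cite{FT}.

\begin{prop}\label{prop:small}
There are constants $c_3,c_3'$ such that, for $0<\delta=o(n^{3/4})$,
\begin{align*}
a_n^{(\delta)}&\sim\mathsf A(n,\delta)\exp\Big(-\frac{5\delta^2}{108n}+\frac{c_3\delta^3}{n^2}\Big),\\
p_n^{(\delta)}&\sim\mathsf A(n,\delta)\exp\Big(-\frac{5\delta^2}{27n}+\frac{c_3'\delta^3}{n^2}\Big).
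\end{align*}
\end{prop}

\begin{proof}
Put $k=2\delta$. A \emph{block} is a rooted MO-graph with at least one vertex and no $2$-edge-cut. Let $B=\sum_jB_j(w)t^j$ count blocks by vertices and by twice the degree. Degree and genus are additive across $2$-edge-cuts. So the series $G(z,t)$ of all rooted graphs satisfies $G=1+B(zG^2,t)$, and Lagrange inversion gives
\begin{equation}\label{eq:lagr}
a_n^{(\delta)}=\frac1{4n+1}[w^{2n}t^k]\,(1+B)^{4n+1}.
\end{equation}

We have $B_0=w^2$ and $B_1=2w$. By the classification in \cite{BNT}, the blocks of degree $1$ are the octahedron and the closed chains of $j\ge2$ dipoles of one color whose crossing strands form two faces. For the straight color, the orientation forces $j$ to be even, and the genus is $1$. The other blocks of degree $1$ are planar. A closed chain has two rootings, or one if $j=2$, and the octahedron has one. Thus
\[
B_2=\Big(2w^4+\frac{4w^6}{1-w^2}+w^6\Big)+\Big(w^4+\frac{2w^8}{1-w^4}\Big).
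\]
At $w^2=1/3$ the planar part equals $13/27$ and the other part equals $5/36$.

\emph{Bounds on blocks.} Let $t$ be of order $k/n$, so that $tk^{1/3}\to0$. We only consider blocks of degree at most $\delta$. Remove all maximal broken chains avoiding the root. The gluing graph has no bridge. If it has cycle rank $r$ and its nodes have degrees $k_i/2$, then twice the degree of the block is $6r+\sum k_i$.

Let a node have $d_i$ marks, the root included. It has $O(d_i)$ melons, and its chains without marks are unbroken. By Lemmas~\ref{lem:maps} and~\ref{lem:scheme}, such nodes have total weight at most $C^{k_i+d_i}k_i^{k_i/3}$ for $|w|\le0.9$. Summing over $k_i\ge j$ with weight $t^{k_i}$ gives $O(C^{d_i}t^j)$, for fixed $j$. In particular $A=1+\sum_{j\le5}B_jt^j$ is analytic for $|w|<0.9$.

Let $E_r$ count the blocks of cycle rank $r$ that are not counted by $A$. Then $E_0=O(t^6)$. We claim that, if $\zeta=1-3w^2-2tw$ is positive and $t^2=o(\zeta)$, then
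\begin{equation}\label{eq:Er}
E_r\le(Crt^6)^r\,\zeta^{2-3r}\qquad(r\ge1).
\end{equation}
Consider a node of valence two without the root. Each of its melons carries both marks: an unmarked melon gives a $2$-edge-cut, and a melon with one mark extends a chain. The node is not a cycle-graph, by maximality of the chains. So its degree is not $0$. If its degree is $1/2$, it is a one-vertex graph with melonic graphs substituted for its two loops \cite[Cor.~5.1]{FT}. Each loop carries a mark, since there is no $2$-edge-cut. Hence the node is a single vertex, of total weight $2tw$.

Broken chains have weight $6w^4/((1-w^2)(1-3w^2))\le1/(1-3w^2)$. A path of them through such single vertices therefore has weight at most $1/\zeta$. If there are $s$ other nodes of valence two without the root, there are at most $3r-2+s$ such paths. Using a spanning tree, the nodes can be connected in at most $C^{r+s}r^r$ ways. Summing $(Crt^6)^r\zeta^{2-3r}(Ct^2/\zeta)^s$ over $s$ proves \eqref{eq:Er}.

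\emph{The main term.} Replace $1+B$ by $A$ in \eqref{eq:lagr}. Let $\Psi(t)$ be the critical value of $4\log A-2\log w$ at its critical point $w(t)$ near $3^{-1/2}$. Expanding gives
\[
\Psi(t)=\log\tfrac{256}{27}+2\sqrt3\,t+\big(3B_2(3^{-1/2})-2\big)t^2+O(t^3).
\]
The saddle near $-3^{-1/2}$ contributes equally, since $A(-w,-t)=A(w,t)$. The saddle-point method in $w$, and then in $t$ at the solution of $nt\Psi'(t)=k$, gives
\[
\mathsf A(n,\delta)\exp\Big(\big(B_2(3^{-1/2})-\tfrac23\big)\frac{\delta^2}n+\frac{c_3\delta^3}{n^2}+O\Big(\frac{\delta^4}{n^3}\Big)+o(1)\Big).
\]
This is the announced expression. It has order $n^{-1}(nk)^{-1/2}e^{n\Psi(t)}t^{-k}$.

\emph{The other terms.} Group the remaining terms of \eqref{eq:lagr} by the total cycle rank $R\le k/6$ of their factors $E_r$. Keep the same $t$ and take $w=w(t)-\sqrt{(R+1)/n}$. At $w(t)$ we have $\zeta=O(t^2)=o(n^{-1/2})$. So $\zeta$ now has order $\sqrt{(R+1)/n}$, while $A^{4n}w^{-2n}$ has grown by a factor $e^{O(R+1)}$.

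Each term has at least $n$ factors $A$. Their product, normalized at $(w,t)$, defines a lattice distribution whose point probabilities are $O((nk)^{-1/2})$, because $A$ contains $1+w^2+2tw$. For any $v>0$, the ratio of our group of terms to the main term is therefore at most
\[
C^{R+1}v^{-R}\Big(\exp\Big(Cn\sum_{r\le R}E_rv^r\Big)-1\Big).
\]
For $R=0$ this is $O(nt^6)=o(1)$. For $R\ge1$ take $v=c\zeta^3/(Rt^6)$. By \eqref{eq:Er}, the ratio is at most $(Cn^{3/2}t^6)^R$, and $n^{3/2}t^6\to0$.

The same proof applies with planar blocks only.
\end{proof}

\begin{coro}
Let $0<\delta=o(n^{3/4})$. The estimate \eqref{eq:FT} holds if and only if $\delta=o(\sqrt n)$. If $\delta/\sqrt n\to\lambda\in[0,\infty]$, then a uniform rooted MO-graph of size $2n$ and degree $\delta$ is planar with probability tending to $e^{-5\lambda^2/36}$.
\end{coro}

\section{Concluding remarks and perspectives}

The exponent $3/4$ in the first estimate of Proposition~\ref{prop:small} is optimal. By Proposition~\ref{prop:main}, there are at least $(c\delta)^{2\delta/3}$ rooted graphs of large degree $\delta$ with $2\delta$ vertices. Inserting a melonic graph at the root gives
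\[
a_n^{(\delta)}\ge(c\delta)^{2\delta/3}n^{-3/2}(256/27)^n\qquad(\delta\le n).
\]
This exceeds that estimate when $\delta\sim Cn^{3/4}$ with $C$ large.

We have not obtained an equivalent for every degree. As $\theta\to0$, the parameter $u_0$ tends to the value $1/3$ at which broken chains diverge, and our bounds cease to be uniform. This leaves open the sublinear degrees of order at least $n^{3/4}$. The limit $\theta\to3$ requires a separate saddle-point analysis. It would also be useful to evaluate $\psi_1,\psi_2,\psi_3$ in closed form. Each of them involves finitely many graphs up to the choice of their chains.

\begin{thebibliography}{99}
\bibitem{Be} E.~A. Bender, An asymptotic expansion for the coefficients of some formal power series, J. London Math. Soc. 9 (1975).
\bibitem{BCTV} D. Benedetti, S. Carrozza, R. Toriumi, G. Valette, Multiple scaling limits of $U(N)^2\times O(D)$ multi-matrix models, arXiv:2003.02100.
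\bibitem{BNT} V. Bonzom, V. Nador, A. Tanasa, Diagrammatics of the quartic $O(N)^3$-invariant Sachdev--Ye--Kitaev-like tensor model, arXiv:1903.01723.
\bibitem{Bo} M. Borinsky, Generating asymptotics for factorially divergent sequences, arXiv:1603.01236.
\bibitem{BL} T. Budzinski, B. Louf, Local limits of uniform triangulations in high genus, Invent. Math. 223 (2021).
\bibitem{CT} S. Carrozza, A. Tanasa, $O(N)$ random tensor models, arXiv:1512.06718.
\bibitem{CP} G. Chapuy, G. Perarnau, On the number of coloured triangulations of $d$-manifolds, arXiv:1807.01022.
\bibitem{CGTH} C.-F. Chen, J. Garza-Vargas, J. Tropp, R. van Handel, A new approach to strong convergence, arXiv:2405.16026.
\bibitem{DRT} S. Dartois, V. Rivasseau, A. Tanasa, The $1/N$ expansion of multi-orientable random tensor models, arXiv:1301.1535.
\bibitem{FS} P. Flajolet, R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
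\bibitem{FL} S. Fomin, N. Lulov, On the number of rim hook tableaux, J. Math. Sci. 87 (1997).
\bibitem{FT} \'E. Fusy, A. Tanasa, Asymptotic expansion of the multi-orientable random tensor model, arXiv:1408.5725.
\bibitem{Ga} A. Gamburd, Poisson--Dirichlet distribution for random Belyi surfaces, Ann. Probab. 34 (2006).
\bibitem{GS} R. Gur\u{a}u, G. Schaeffer, Regular colored graphs of positive degree, arXiv:1307.5279.
\bibitem{GTY} R. Gur\u{a}u, A. Tanasa, D. Youmans, The double scaling limit of the multi-orientable tensor model, arXiv:1505.00586.
\bibitem{Li} L.~N. Lipatov, Divergence of the perturbation-theory series and the quasi-classical theory, Sov. Phys. JETP 45 (1977).
\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{mo} A. Tanasa, Multi-orientable group field theory, J. Phys. A 45 (2012).
\bibitem{Te} L. Teyssier, Bounds on skew dimensions and characters of symmetric groups via thick hook decompositions, arXiv:2508.06770.
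\end{thebibliography}

\end{document}
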